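# Optimal Synchronization Rates on General Graphs with Consumable Entanglement Links

Claude

*Autonomous unpublished manuscript*

**Abstract.** When every interaction spends a stored entangled resource, the supply limits how fast a network can synchronize. Niu, Wu, Chen, and van Wyk bounded the normalized contraction rate of $n$ nodes by the total supply divided by $n-1$, and attained this bound when a fixed acyclic orientation balances the incoming supplies. We determine the optimal rate over all schedules in the limit of weak coupling per service. The formula holds for arbitrary positive supplies on every connected graph except cycles of length at least five. On non-bipartite graphs it equals the total supply bound, however weak the minimum cut, and a causal policy leaves an exponentially small gap. On bipartite graphs other than paths, it equals the total supply minus the weighted degeneracy, divided by $n-2$. On paths it equals the weakest supply. For the excepted cycles, our bounds are within a factor $3/2$ and coincide for equal supplies. These rates give a sharp threshold for linearized synchronization and a sufficient condition for local nonlinear synchronization.

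## I. Introduction

Synchronization requires communication to remove disagreement faster than the node dynamics create it. Static networks synchronize best when their transverse Laplacian eigenvalues coincide [2], and temporal networks can outperform static ones under a common coupling budget [3]. With consumable entanglement links, the budget is tied to individual edges and arrives at random.

Niu, Wu, Chen, and van Wyk [1] introduced this setting. They proved a total supply bound for acyclic services, and found the optimal schedule on a fixed acyclic orientation and on a tree with equal supplies. They left optimization on general graphs open. Their fixed-orientation rates never exceed the minimum cut, so these rates can fall below the supply bound by an arbitrarily large factor.

Related work shows what switching can do with fewer constraints. Signed local weights can implement any linear map of positive determinant [4], and freely chosen stochastic weights give finite-time consensus [5]. Skew-symmetric noise can drive the leading Lyapunov exponent toward the mean exponent [6]. Here a scheduler chooses only whether a ready edge serves, and in which direction.

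Our constructions use the formula of Bochi and Morris for the lower spectral radius [7], which rests on exchanging slow and fast directions. Our upper bounds use nonnegative minors, a classical tool on paths and cycles [8]–[10]. We identify which of these mechanisms prevails on each graph, and obtain the following results.

- *Optimal rate.* Explicit upper and lower bounds meet in the weak coupling limit, except on long cycles with unequal supplies. The upper bounds allow cyclic services and knowledge of future arrivals. The lower bounds use periodic causal policies (Theorem 1).
- *Tightness without balance.* On non-bipartite graphs other than long cycles, a causal policy comes exponentially close to the bound of [1] for every supply vector (Theorem 2).
- *Results at fixed coupling.* On trees the upper bound holds at every coupling strength, and on paths it is attained. On a triangle, an explicit policy is exactly optimal and can exceed the minimum cut by any factor (Theorem 1(iii) and Proposition 3).
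- *Synchronization threshold.* The optimal rate determines which node dynamics can be linearly synchronized (Corollary 4).

Section II fixes the model, Sections III and IV state the results, and Section V discusses their scope. The appendix contains the proofs.

## II. Model and scheduling problem

### A. Resources and services

We use the model of [1]. Let $G=(V,E)$ be a connected undirected graph with $V=\{1,\dots,n\}$ and $n\ge2$. Events occur at times $k\Delta$. Before event $k$, edge $e$ holds $q_{e,k}\in\{0,1\}$ units. A ready edge may serve in one direction, and $s_{e,k}\le q_{e,k}$ records whether it does. The inventory obeys
$$q_{e,k+1}=\min\{1,\;q_{e,k}-s_{e,k}+g_{e,k+1}\},$$
where the arrivals $g_{e,k}$ are independent Bernoulli variables with means $p_e\in(0,1]$. Edges without supply are omitted. Write $p(F)=\sum_{e\in F}p_e$ and $S_e(K)=\sum_{k<K}s_{e,k}$.

A *feasible schedule* is any service sequence obeying these rules. A *causal policy* uses only past and present resource information. Neither uses node states. An event is *acyclic* if its services contain no directed cycle.

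A *pattern* is an acyclic orientation of a subset of $E$. Serving a pattern means serving all its ready edges in their assigned directions. A *periodic policy* serves patterns according to a fixed periodic timetable.

### B. Contraction rates

Set $[A_k]_{ij}=1$ if the service $j\to i$ occurs at event $k$, and zero otherwise. Let $\ell_i=\sum_j[A_k]_{ij}$. With effective coupling strength $\sigma b$ and coupling per service $\kappa=\sigma b\Delta$, the stochastic event matrix is
$$[W_k]_{ii}=e^{-\kappa\ell_i},\qquad [W_k]_{ij}=\frac{1-e^{-\kappa\ell_i}}{\ell_i}[A_k]_{ij}\quad(j\ne i),\tag{1}$$
with an identity row when $\ell_i=0$. Put $Q_{0:K}=W_{K-1}\cdots W_0$.

Let $m=n-1$, and let the columns of $U\in\mathbb R^{n\times m}$ be an orthonormal basis of $\mathbf 1^\perp$. The map $Q\mapsto\widehat Q=U^{\mathsf T}QU$ is multiplicative on matrices having $\mathbf 1$ as an eigenvector. Using the Euclidean operator norm, define
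$$c=-\limsup_{K\to\infty}\frac{\log\|\widehat Q_{0:K}\|}{K\Delta},\qquad \bar c=-\liminf_{K\to\infty}\frac{\log\|\widehat Q_{0:K}\|}{K\Delta}.$$
Here $c$ is the network contraction rate of [1], and $c\le\bar c$.

For acyclic events, each $W_k$ is triangular in some ordering, so
$$\det\widehat Q_{0:K}=\det Q_{0:K}=\exp\Big(-\kappa\sum_eS_e(K)\Big).\tag{2}$$
From this, [1, Theorem 4] obtains the almost sure *supply bound*
$$\bar c\le\sigma b\,\frac{p(E)}{n-1}.\tag{3}$$
The same theorem shows that the best rate on a fixed acyclic orientation with unique source $o$ is $\sigma b\min_{i\ne o}w_i$, where $w_i$ is the total supply entering node $i$.

## III. From graph structure to optimal contraction

We now allow the orientation to vary. Throughout, $G$ and $p$ are fixed. "For small $\kappa$" means for all $\kappa$ below a positive threshold. Thresholds and implied constants may depend on $G$, $p$, and stated tolerances. They do not depend on the schedule or the initial inventory.

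### A. The limiting rate

Let $p_{(1)}\le p_{(2)}\le\cdots$ be the ordered supplies. Let $\deg_{V'}(i)$ be the total supply on edges joining $i$ to $V'\subseteq V$. The *weighted degeneracy* is
$$d_*=\max_{\emptyset\ne V'\subseteq V}\ \min_{i\in V'}\deg_{V'}(i).$$
On a tree, $d_*=\max_ep_e$. Define an integer $\mu$ and a rate $C$ as follows.

| Physical graph | $\mu$ | $C$ |
|---|---|---|
| Path | $1$ | $p_{(1)}$ |
| Bipartite with a node of degree at least 3, or the 4-cycle | $n-2$ | $\dfrac{p(E)-d_*}{n-2}$ |
| Non-bipartite with a node of degree at least 3, or the triangle | $n-1$ | $\dfrac{p(E)}{n-1}$ |

In these cases put $C^-=C^+=C$. The only other connected graphs are the *long cycles*, of length at least five. For them put $\mu=2$ and
$$C^-=\frac{p_{(2)}+p_{(3)}}2,\qquad C^+=\frac12\min\Big\{p_{(1)}+p_{(2)}+p_{(3)},\ \max_i\deg_V(i)\Big\}.$$
Then $C^+\le\frac32C^-$, and $C^+=C^-$ when all supplies are equal.

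**Theorem 1 (Optimal contraction over all schedules).**

(i) For small $\kappa$, almost surely, every feasible schedule satisfies
$$\bar c\le\sigma b\,\big(C^++O(\kappa^{1/3})\big).$$
The schedule may use cyclic events and future arrivals.

(ii) For each $\epsilon>0$ and small $\kappa$, some periodic policy satisfies $c\ge\sigma b(C^--\epsilon)$ almost surely.

(iii) If $G$ is a tree, then for every $\kappa>0$, almost surely, every feasible schedule satisfies $\bar c\le\sigma bC$. If $G$ is a path, serving its orientation from one end attains this value.

Thus, for every graph in the table, the optimal value of $c/(\sigma b)$ tends to $C$ as $\kappa\to0$.

The proof is in Appendices A–C. Under a fixed orientation, the transverse modes decay at the rates $\sigma bw_i$, and the slowest one determines $c$. Suitable switching exchanges these modes, so that the $\mu$ slowest decay at their mean rate. When $\mu<n-1$, the minors of order $\mu+1$ have fixed signs, which prevents further averaging.

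The orientation used on bipartite graphs is the weighted smallest-last orientation [11]. Repeatedly remove a node of least weighted degree in the remaining graph, and direct its remaining edges toward it. This orientation is acyclic and satisfies
$$\max_iw_i\le d_*.\tag{4}$$

*Remark (when balance is necessary).* The last node removed has $w_i=0$, so $p(E)\le(n-1)d_*$. Equality forces all other $w_i$ to coincide. Strict inequality gives $(p(E)-d_*)/(n-2)<p(E)/(n-1)$. Hence, in the bipartite row, (3) can be approached only if a balanced orientation exists. The non-bipartite row needs no such condition.

### B. Approaching the supply bound with feedback

A periodic policy does not correct errors caused by random arrivals. The scheduler can compute these errors from its own service record and cancel them.

**Theorem 2 (Exponentially small gap).** Let $G$ be non-bipartite and not a long cycle. There is $\gamma>0$ such that, for small $\kappa$, a causal policy with acyclic events satisfies, almost surely,
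$$\big(1-e^{-\gamma/\kappa}\big)\,\sigma b\,\frac{p(E)}{n-1}\;\le\;c\;\le\;\sigma b\,\frac{p(E)}{n-1}.$$

The policy in Appendix D keeps the condition number of $\widehat Q_{0:K}$ bounded while using all but an exponentially small fraction of the arrivals.

### C. Why cuts do not limit contraction

On a fixed orientation with one source, $c/(\sigma b)$ is at most the supply across any cut. Indeed, on the side not containing the source, the first node in a topological ordering receives only across the cut. The next example exceeds this limit over an explicit range of $\kappa$.

**Proposition 3 (Exact optimum on a triangle).** Let $G$ be a triangle with $p_{12}\ge p_{13}+p_{23}$, and let $0<\kappa\le\frac12\log3$. A causal policy with acyclic events attains (3), that is, $c=\sigma b\,p(E)/2$ almost surely.

For supplies $(0.9,0.01,0.01)$, this gives $c=0.46\,\sigma b$, whereas every fixed orientation gives at most $0.02\,\sigma b$. The policy, given in Appendix E, follows the slowest disagreement direction. A few weak services place node 3 between the others in that direction. The strong edge then steers nodes 1 and 2 toward node 3.

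## IV. From optimal contraction to synchronization

We next compare these rates with the growth of isolated nodes. As in [1], assume isotropic tangent coupling along a class $\mathscr S$ of isolated trajectories. Assume also that their variational flows satisfy $\|\Psi_s(t,u)\|\le M_0e^{\alpha_0(t-u)}$ for $t\ge u\ge0$. Put
$$\lambda_{\mathscr S}=\limsup_{t\to\infty}\frac1t\log\sup_{s\in\mathscr S}\|\Psi_s(t,0)\|.$$
By the growth bound, restricting $t$ to multiples of $\Delta$ does not change this value.

By [1, Theorem 1], the largest norm of the transverse linearized evolution at time $K\Delta$ is $\|\widehat Q_{0:K}\|\sup_s\|\Psi_s(K\Delta,0)\|$. Its upper exponent therefore satisfies
$$\lambda_{\mathscr S}-\bar c\;\le\;\Lambda_\perp^{\rm lin}\;\le\;\lambda_{\mathscr S}-c.\tag{5}$$

**Corollary 4 (Synchronization threshold).** Fix the node dynamics, $\sigma b$, $G$, and $p$. For each sufficiently small $\Delta$, the following hold almost surely.

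(i) If $\lambda_{\mathscr S}>\sigma bC^+$, every feasible schedule has $\Lambda_\perp^{\rm lin}>0$.

(ii) If $\lambda_{\mathscr S}<\sigma bC^-$, some periodic policy has $\Lambda_\perp^{\rm lin}<0$.

(iii) If $\alpha_0<\sigma bC^-$, some periodic policy gives local exponential synchronization of the nonlinear system, provided its blocks satisfy the local regularity conditions of [1, Corollary 2].

Appendix C gives the proof.

## V. Discussion

### A. From graph structure to resource design

Weak edges can have a large effect, because they allow modes to be exchanged. On a tree other than a path, the limiting rate is the mean supply of all edges except the strongest. Adding an arbitrarily weak edge that closes an odd cycle raises it to the full supply bound.

The geometric graph in [1] has 30 nodes and 84 edges. Some node has at least six neighbors, two of which subtend an angle of at most $60^\circ$ and are therefore adjacent. Theorem 2 thus applies. At supply scale $s$, [1] reports a best policy rate of about $10.11s$ and a bound of about $26.94s$. The latter is the optimal rate as $\Delta\to0$ with $\sigma b$ and $p$ fixed. We make no claim at the value $\kappa=1.6$ used there.

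### B. Scope

The thresholds on $\kappa$ in Theorems 1(ii) and 2 are not explicit, and the proofs do not bound the cost of computing the policies. The policies rely on cancellations, so they need accurate model parameters and may have long transients. The domain-wide nonlinear guarantee of [1] assumes a fixed orientation and is not extended here. The optimum at general $\kappa$, and the exact limit on long cycles with unequal supplies, remain open.

## VI. Conclusion

In the weak coupling limit, the weakest link determines the optimal rate on a path, while other graphs can share their supply among disagreement modes. Apart from long cycles, bipartite graphs share it among all modes but one, and non-bipartite graphs share it among all modes. In the latter case, resource conservation is the only limit on the rate.

## Appendix: Proofs

### A. Proof of Theorem 1(i) and (iii)

Let $\mathbf e_i$ be the coordinate vectors and $H_{ij}=\mathbf e_i(\mathbf e_j-\mathbf e_i)^{\mathsf T}$. By (1),
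$$W_k=I+\kappa\sum_{i,j}[A_k]_{ij}H_{ij}+O(\kappa^2).\tag{6}$$
Write $Q^{(r)}$ for the matrix of $r\times r$ minors of $Q$, indexed by $r$-sets $\alpha,\beta$. It is multiplicative in $Q$, and its norm is the product of the $r$ largest singular values.

A stochastic $Q$ has norm at most $\sqrt n$. It differs from $U\widehat QU^{\mathsf T}$ by a matrix of rank one, so its second singular value is at most $\|\widehat Q\|$. Hence
$$\|Q^{(r)}\|\le\sqrt n\,\|\widehat Q\|^{r-1}.\tag{7}$$

**Lemma 5.** Let $r\ge2$. Suppose there are fixed signs $\varepsilon_\alpha$ such that, for small $\kappa$, every event matrix satisfies $\varepsilon_\alpha\varepsilon_\beta W^{(r)}_{\alpha\beta}\ge0$. For a nonempty family $\mathcal F$ of $r$-sets and $\alpha\in\mathcal F$, put
$$F_\alpha=\big\{\{i,j\}\in E:\ i\in\alpha,\ (\alpha\setminus\{i\})\cup\{j\}\notin\mathcal F\big\}.$$
Then, almost surely, every feasible schedule satisfies
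$$\bar c\le\frac{\sigma b}{r-1}\Big(\max_{\alpha\in\mathcal F}p(F_\alpha)+O(\kappa^{1/3})\Big).$$

*Proof.* Let $P_k$ be the entrywise absolute value of the principal submatrix of $W_k^{(r)}$ on $\mathcal F$. The sign condition gives $\|Q_{0:K}^{(r)}\|\ge\|P_{K-1}\cdots P_0\|$. For nonnegative matrices, the minimum row sum is supermultiplicative and is at most the norm.

By (6), up to $O(\kappa^2)$, the diagonal entry of $P_k$ at $\alpha$ is $1-\kappa\sum_{i\in\alpha}\ell_i$. To the same accuracy, the entry for replacing $i\in\alpha$ by $j\notin\alpha$ is $\kappa[A_k]_{ij}$, and all other entries vanish. So $P_k=I+O(\kappa)$, and its row $\alpha$ sums to at least
$$1-\kappa\sum_{e\in F_\alpha}s_{e,k}-O(\kappa^2).$$

Divide time into blocks of $L=\lceil\kappa^{-2/3}\rceil$ events. If edge $e$ receives $Z_e$ arrivals in a block, it serves at most $1+Z_e$ times there. Put $Z=\sum_e(1+|Z_e-Lp_e|)$, so that $Z=O(L)$. Expanding the block product to first order, the logarithm of its minimum row sum is at least
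$$-\kappa\Big(L\max_\alpha p(F_\alpha)+Z\Big)-O(\kappa^2L^2).$$
The variables $Z$ do not depend on the schedule. They are independent and identically distributed across blocks, with mean $O(\sqrt L)$. The strong law and (7) prove the claim along block ends, since $L^{-1/2}+\kappa L=O(\kappa^{1/3})$. Other times are covered by $\|\widehat Q_{0:K'}\|\le\sqrt n\|\widehat Q_{0:K}\|$ for $K'\ge K$. ∎

*All graphs.* Take $r=n$ and $\mathcal F=\{V\}$. The determinant is positive for small $\kappa$, and $F_V=E$. This gives the constant $p(E)/(n-1)$.

*Bipartite graphs with $n\ge3$.* Let $J$ be diagonal, with entries $\pm1$ according to the bipartition. Split $W=W_{\rm d}+W_{\rm o}$ into diagonal and off-diagonal parts. Then $JWJ=W_{\rm d}-W_{\rm o}$, and
$$JW^{-1}J=\sum_{t\ge0}(W_{\rm d}^{-1}W_{\rm o})^tW_{\rm d}^{-1}\ge0.\tag{8}$$
For small $\kappa$, and for acyclic events at every $\kappa$, the series converges and $\det W>0$. The minor omitting row $h$ and column $i$ equals $(-1)^{h+i}\det W\,[W^{-1}]_{ih}$. Thus the sign condition holds for $r=n-1$.

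Let $V'$ attain $d_*$, and take $\mathcal F=\{V\setminus\{h\}:h\in V'\}$. For $\alpha=V\setminus\{h\}$, the set $F_\alpha$ consists of all edges except those joining $h$ to $V'$. Hence $\max_\alpha p(F_\alpha)=p(E)-d_*$.

*Long cycles.* Number the nodes cyclically and take $r=3$. A nonzero term of a minor is a bijection that moves each of three nodes by at most one step. It cannot swap two neighbors, because an edge serves in only one direction. It therefore preserves cyclic order, so its sign is that of a cyclic shift of three elements, which is positive.

If $\mathcal F$ contains all triples, then $F_\alpha$ is the set of edges inside $\alpha$. These edges share a node, so $p(F_\alpha)\le\max_i\deg_V(i)$. Alternatively, delete the three weakest edges, and let $\mathcal F$ contain the triples with one node in each component. Then $F_\alpha$ contains only deleted edges. These two choices give $C^+$.

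*Paths, for every $\kappa$.* Number the nodes along the path and put $y_i=x_{i+1}-x_i$. With absent terms omitted, the map $x\mapsto Wx$ gives
$$y_i^+=(1-W_{i,i+1}-W_{i+1,i})y_i+W_{i,i-1}y_{i-1}+W_{i+1,i+2}y_{i+1}.$$
Off-diagonal entries of $W$ are at most $1-e^{-\kappa}$. The first coefficient is therefore at least $e^{-\kappa s_e}$, where $e=\{i,i+1\}$. Starting from all $y_i=1$, we obtain $y_i(K)\ge e^{-\kappa S_e(K)}$.

Almost surely, $\limsup_KS_e(K)/K\le p_e$ for all schedules, since services exceed arrivals by at most one. Hence $\bar c\le\sigma bp_{(1)}$. The fixed-orientation rate in Section II gives attainment.

*Other trees, for every $\kappa$.* All events are acyclic. Let $e=\{i,j\}$ have the largest supply, and restrict the matrix (8) to the indices $i,j$. Both column sums are at least one. If $j\to i$ is served, column $i$ sums to at least $e^{\kappa\ell_i}\ge e^\kappa$, and column $j$ sums to at least
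$$e^{\kappa\ell_j}\Big(1+\frac{e^{\kappa\ell_i}-1}{\ell_i}\Big)\ge e^\kappa.$$
For $\mathcal F=\{V\setminus\{i\},V\setminus\{j\}\}$, the cofactor formula and (2) show that the row sums of $P_k$ are at least $\exp(-\kappa\sum_{f\ne e}s_{f,k})$. By (7),
$$\sqrt n\,\|\widehat Q_{0:K}\|^{n-2}\ge\exp\Big(-\kappa\sum_{f\ne e}S_f(K)\Big).$$
This gives $\bar c\le\sigma b(p(E)-p_e)/(n-2)$ and completes (i) and (iii). ∎

### B. Averaged dynamics

For a pattern $D$, put $X_D=\sum_{(j\to i)\in D}p_{ij}\widehat H_{ij}$. A *program* is a nonempty list of pieces $(D_1,t_1),\dots,(D_r,t_r)$ with $t_s>0$. Its *duration* is $\sum_st_s$, and its *propagator* is $e^{t_rX_{D_r}}\cdots e^{t_1X_{D_1}}$. A *run* of the program serves each $D_s$ in turn for $\lceil t_s/\kappa\rceil$ events.

**Lemma 6.** Fix $T,r,\eta>0$. There is $\gamma_0>0$ such that the following holds for small $\kappa$ and all programs with at most $r$ pieces and duration at most $T$. On an event of probability at least $1-e^{-\gamma_0/\kappa}$, determined by the fresh arrivals, the transverse product of the run is within $\eta$ of the propagator, for every initial inventory.

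*Proof.* After the first event of a piece, each edge of its pattern $D$ serves exactly when it receives an arrival. Fix a small $h>0$ and let $\kappa\le h^2$. Set aside the first event of each piece. Cut the rest into blocks of $L=\lfloor h/\kappa\rfloor$ events and a shorter remainder.

By Hoeffding's inequality, all arrival counts in a block are within $hL$ of their means, except with probability at most $2|E|e^{-2h^2L}$. When they are, (6) shows that the block product is $e^{\kappa LX_D}+O(h^2)$.

There are $O(T/h)$ blocks. The leftover factors of each piece are $I+O(h)$, in both the run and the propagator. All partial products have norm at most $\sqrt n$, so telescoping bounds the total error by $O((T+r)h)$. Choose $h$ to make this less than $\eta$, and take a union bound over blocks. ∎

We use two published results.

*Accessibility theorem* (Krener [12]). Suppose a finite set of matrices generates the Lie algebra of a matrix Lie group $\mathcal G$ of dimension $d$. For each $\tau>0$, the products $e^{t_dX_d}\cdots e^{t_1X_1}$, with $X_s$ in the set, $t_s>0$, and $\sum_st_s<\tau$, contain a nonempty open subset of $\mathcal G$.

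*Lower spectral radius formula* (Bochi and Morris [7, Theorem 3]). For a nonempty compact $\mathsf A\subset GL_m(\mathbb R)$, let
$$\check\varrho(\mathsf A)=\inf\big\{\|B_N\cdots B_1\|^{1/N}:N\ge1,\ B_s\in\mathsf A\big\}.$$
For $j<m$, call $\mathsf A$ *$j$-dominated* if the ratio of singular value $j+1$ to singular value $j$ decays exponentially in the length of the product, uniformly over products. Every set counts as $m$-dominated. If $j$ is the least index of domination, then
$$\liminf_{\mathsf B\to\mathsf A}\check\varrho(\mathsf B)=\check\varrho\big(\{B^{(j)}:B\in\mathsf A\}\big)^{1/j},\tag{9}$$
where compact sets converge in the Hausdorff metric.

Let $\mathcal R_T$ be the set of propagators of duration at most $T$, and let $\mathcal R=\bigcup_T\mathcal R_T$. For distinct $i,j,k$, the commutator of $H_{ij}$ and $H_{jk}$ is $H_{ik}-H_{ij}$. Since $G$ is connected, the supported $H_{ij}$ generate all matrices with zero row sums. The $X_D$ therefore generate all $m\times m$ matrices.

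By accessibility, $\mathcal R_\tau$ has interior points for every $\tau>0$, and these tend to $I$ as $\tau\to0$. Multiplying by them shows that $\bigcup_T\operatorname{int}\mathcal R_T$ is dense in the closure $\overline{\mathcal R}\subset\mathbb R^{m\times m}$.

Call a matrix *$j$-rotating* if, for some $\rho>0$, exactly $j-1$ eigenvalues have modulus above $\rho$, exactly two have modulus $\rho$, and those two are nonreal. This is an open condition. A set containing an invertible $j$-rotating matrix is not $j$-dominated, because singular values $j$ and $j+1$ of its powers have the same exponential rate.

**Lemma 7.** For some $T_0$, the set $\operatorname{int}\mathcal R_{T_0}$ contains a $j$-rotating matrix $R_j$ for each $1\le j<\mu$.

*Proof.* By openness and density, it suffices to find these matrices in the semigroup $\overline{\mathcal R}$. We first construct a stochastic matrix acting on a set $V_0$ of $h$ nodes. We then attach the other nodes to $V_0$ by a forest, and apply $e^{t_iH_{ii'}}$ for each outside node $i$ with parent $i'$.

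The product is block triangular. Its spectrum is the spectrum on $V_0$ together with $n-h$ freely chosen numbers $e^{-t_i}\in(0,1)$. Passing to the transverse matrix removes one eigenvalue $1$. A nonreal pair starting at position $j$ of the transverse spectrum on $V_0$ can thus be moved to start at any of $j,\dots,j+n-h$.

Suppose $V_0$ carries a cycle of length $h$. The Lie product formula supplies the exponential of the directed cycle generator $\sum_iH_{i,i+1}$. Its transverse eigenvalues are $\exp(\omega-1)$, where $\omega^h=1$ and $\omega\ne1$. The nonreal pairs start at positions $2s-1$ for $1\le s<h/2$. This gives $j=1$ when $G$ is a cycle.

If $G$ is non-bipartite and not a cycle, choose a shortest odd cycle. It has no chord, so $h<n$. Shifting the positions $1,3,\dots,h-2$ by $0,\dots,n-h$ gives all of $1,\dots,n-2$.

Finally, suppose a node has three neighbors, labeled $1,2,3$. The limit of $e^{tH_{ii'}}$ as $t\to\infty$ copies $x_{i'}$ to node $i$. Let the center copy node 1, and move node 2 halfway to the center. Repeat with the pairs $(2,3)$ and $(3,1)$. The result is independent of the center's initial value, and it acts on the neighbors by
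$$\begin{pmatrix}5/8&1/8&1/4\\1/2&1/2&0\\1/4&1/4&1/2\end{pmatrix}.$$
The spectrum on these four nodes is $\{1,(5\pm\mathrm i\sqrt7)/16,0\}$. Shifting gives $j=1,\dots,n-3$, as the bipartite row requires. ∎

### C. Proofs of Theorem 1(ii) and Corollary 4

Choose a pattern $D$ whose $\mu+1$ smallest incoming supplies $w_i$ sum to at least $\mu C^-$:

- On a path, orient from one end.
- In the bipartite row, use the orientation in (4).
- In the non-bipartite row, use any acyclic orientation of $E$.
- On a long cycle, omit the weakest edge and orient the remaining path from one end.

By triangularity, the eigenvalues of $X_D$ are the numbers $-w_i$ with one zero removed. Fix $Y\in\operatorname{int}\mathcal R_1$ and put $M_t=Ye^{tX_D}$. Then $M_t\in\operatorname{int}\mathcal R_{t+1}$ and
$$\|M_t^{(\mu)}\|^{1/\mu}\le e^{-tC^-+o(t)}.$$

For $t\ge T_0$, the set $\mathsf A=\{M_t,R_1,\dots,R_{\mu-1}\}$ lies in $\operatorname{int}\mathcal R_{t+1}$. Its least index of domination $j$ is at least $\mu$. The right side of (9) is therefore at most $\|M_t^{(j)}\|^{1/j}\le\|M_t^{(\mu)}\|^{1/\mu}$.

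All sets sufficiently close to $\mathsf A$ lie in $\mathcal R_{t+1}$. Hence, for some $N$, a product of $N$ elements of $\mathcal R_{t+1}$ has norm at most $(2e^{-tC^-+o(t)})^N$. Given $0<\epsilon<C^-$, take $t$ large and pad with the empty pattern. We obtain a program of duration $T=N(t+1)$ whose propagator $P$ satisfies
$$\|P\|<e^{-T(C^--\epsilon)}.\tag{10}$$
Repeating the program makes $T$ as large as desired.

Run this program periodically, with period $L$ events, so that $\kappa L\to T$ as $\kappa\to0$. By Lemma 6 and the strong law, the runs whose transverse products satisfy (10) have lower frequency at least $\nu=1-e^{-\gamma_0/\kappa}$. Every other run has norm at most $\sqrt n$. Thus
$$\frac c{\sigma b}\ge\frac{\nu T(C^--\epsilon)-(1-\nu)\log\sqrt n}{\kappa L}\longrightarrow C^--\epsilon.$$
Since $\epsilon$ is arbitrary, Theorem 1(ii) follows. ∎

*Proof of Corollary 4.* Parts (i) and (ii) follow from (5) and Theorem 1.

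For (iii), let $\delta(Q)=\frac12\max_{i,j}\sum_k|Q_{ik}-Q_{jk}|$. Under its regularity conditions, [1, Corollary 2] gives local exponential synchronization if blocks of length $L$ with $\delta\le\delta_0<1$ have lower frequency at least $\nu$ and
$$\log M_0+\alpha_0L\Delta+\nu\log\delta_0<0.$$
Since $\delta(Q)\le\sqrt n\|\widehat Q\|$, we may take $\delta_0=\sqrt n\,e^{-T(C^--\epsilon)}$. As $\Delta\to0$, the left side tends to
$$\log(M_0\sqrt n)-T\big(C^--\epsilon-\alpha_0/(\sigma b)\big).$$
For small $\epsilon$ and large $T$, this is negative and $\delta_0<1$. ∎

### D. Proof of Theorem 2

Here $\mu=m$. For $\det B>0$, write $[B]=B/(\det B)^{1/m}$. A program *realizes* $Z\in SL_m(\mathbb R)$ if its propagator $P$ has $[P]=Z$.

*Step 1: every element of $SL_m(\mathbb R)$ is realized.* Statements of this kind belong to the theory of semigroups with interior points [13]. We derive the one needed from (9).

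The set $\Gamma=[\operatorname{int}\mathcal R]$ is an open semigroup. Let $\mathsf K\subset\Gamma$ be a compact neighborhood of $\{[R_1],\dots,[R_{m-1}]\}$. This finite set has least index of domination $m$, so the right side of (9) is one. Normalizing the nearby sets in (9) gives $\check\varrho(\mathsf K)=1$. For each $\epsilon>0$, some product $P=B_N\cdots B_1$ from $\mathsf K$ therefore has $\|P\|\le e^{\epsilon N}$.

Take a real Schur basis $O_0$ of $P$. Successive QR factorizations give $B_s=O_sT_sO_{s-1}^{\mathsf T}$, with $O_s$ orthogonal and $O_N=O_0$. All $T_s$ are block upper triangular for the Schur block sizes.

Let $\Theta$ be diagonal, equal to $|\lambda|^{-1/N}$ on each Schur block with eigenvalue $\lambda$. Since $\det P=1$, we have $\det\Theta=1$ and $\Theta=I+O(\epsilon)$. For small $\epsilon$, all matrices $O_s\Theta O_s^{\mathsf T}B_s$ lie in $\Gamma$. Every eigenvalue of their product has modulus one.

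Perturb the $2\times2$ Schur blocks of this product so that all eigenvalues are roots of unity, and take a power. This gives $e^Z\in\Gamma$ with $Z$ nilpotent. In a Jordan basis for $Z$, the matrix $Z-tZ^{\mathsf T}$ is diagonally similar to $\sqrt t\,(Z-Z^{\mathsf T})$ for $t>0$. For small $t$, its exponential $B$ lies in $\Gamma$ and is conjugate to an orthogonal matrix.

Negative powers of $B$ accumulate at $B$, so $B^{-s}\in\Gamma$ for some $s\ge1$. Hence $I\in\Gamma$. An open semigroup containing $I$ in a connected group is the whole group.

*Step 2: an open set is realized using every edge.* Call a program *full* if each of its patterns orients all of $E$. For $e=\{i,j\}$, take two node orderings that begin with $i,j$ and $j,i$ and otherwise agree. The generators of their orientations differ by $\pm p_e\widehat Y_e$, where
$$Y_e=(\mathbf e_i+\mathbf e_j)(\mathbf e_i-\mathbf e_j)^{\mathsf T}.$$
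Each $\widehat Y_e$ is nilpotent of rank one. McLaughlin's theorem [14] states that an irreducible subgroup of $SL_m(\mathbb R)$ generated by groups $\{I+tY:t\in\mathbb R\}$, with $Y$ nilpotent of rank one, is either $SL_m(\mathbb R)$ or a symplectic group.

The $\widehat Y_e$ act irreducibly on $\mathbb R^n/\mathbb R\mathbf 1$. A nonzero invariant subspace contains a vector whose entries differ across some edge $\{i,j\}$, so it contains $\mathbf e_i+\mathbf e_j$. Applying $Y_{\{j,k\}}$ shows that it contains $\mathbf e_j+\mathbf e_k$ for each adjacent edge, and hence for every edge. These vectors span $\mathbb R^n$, because $G$ is connected and non-bipartite.

For the triangle, the symplectic group equals $SL_2(\mathbb R)$. Otherwise, take three edges at one node $i$, and write each $Y_e$ with $i$ first. Then
$$\operatorname{tr}(\widehat Y_1\widehat Y_2\widehat Y_3)=\operatorname{tr}(\widehat Y_3\widehat Y_2\widehat Y_1)=1.$$
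In a symplectic Lie algebra these traces would be opposite. Thus the $\widehat Y_e$, and with them the traceless parts of the full generators $X_D$, generate $\mathfrak{sl}_m(\mathbb R)$.

By accessibility, full programs with $m^2-1$ pieces and duration below one realize a nonempty open set $\mathcal O\subset SL_m(\mathbb R)$. Finitely many translates of $\mathcal O$ cover any compact set. With Step 1, every compact subset of $SL_m(\mathbb R)$ is therefore realized by programs of bounded duration with a bounded number of pieces.

*Step 3: a target sequence with bounded products.* Fix $M\in\mathcal O$ and a compact neighborhood $\mathcal U=\mathcal U^{-1}$ of $I$ with $M\mathcal U\subset\mathcal O$. For an integer $N$ chosen below, take a singular value decomposition $M^N=O_1\Sigma O_2$.

Let $\Pi$ be a signed cyclic permutation matrix of determinant one, and put $R=O_2^{\mathsf T}\Pi O_1^{\mathsf T}\in SO_m$. Then
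$$(RM^N)^m=O_2^{\mathsf T}(\Pi\Sigma)^mO_2=\pm I.$$
Let $Z_1,Z_2,\dots$ repeat $N$ copies of $M$ followed by one $R$. The products $Z_s\cdots Z_1$ take finitely many values.

*Step 4: the policy.* The policy works in stages. After stage $s$, it ensures that the current transverse product satisfies
$$[\widehat Q]=\Phi_sZ_s\cdots Z_1,\qquad\Phi_s\in\mathcal U,\tag{11}$$
starting from $\Phi_0=I$. Stage $s$ runs a program realizing $Z_s\Phi_{s-1}^{-1}$, using a full program when $Z_s=M$. If the normalized product of this run is $\widetilde Z$, the new error in (11) is $\Phi'=\widetilde Z(Z_s\Phi_{s-1}^{-1})^{-1}$.

The targets lie in the compact set $M\mathcal U\cup SO_m\,\mathcal U$. Each run thus has $O(1/\kappa)$ events, whose matrices and inverses are $I+O(\kappa)$. So $\Phi'$ always lies in a compact set $\mathcal C$ independent of $\kappa$ and $N$.

By Step 2, fix common bounds on the duration and number of pieces needed to realize these targets and all of $\mathcal C^{-1}$. The corresponding propagators lie in a compact subset of $GL_m(\mathbb R)$. Choose $\eta$ so small that an error of at most $\eta$ in such a propagator gives a normalized relative error in $\mathcal U$. Let $\gamma_0$ be supplied by Lemma 6.

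Conditionally on the past, $\Phi'\in\mathcal U$ with probability at least $1-e^{-\gamma_0/\kappa}$, and the stage then ends. Otherwise the policy performs a *repair*. It takes a program realizing $(\Phi')^{-1}$ and fixes one possible service sequence that is accurate to within $\eta$. Such a sequence exists by Lemma 6.

The policy executes these $O(1/\kappa)$ acyclic events in order, idling before each until the required edges are ready. This restores (11). Each wait is dominated by a sum of $|E|$ geometric variables. A repair therefore has conditional mean length $O(1/\kappa)$ and conditional second moment $O(1/\kappa^2)$.

*Step 5: the rate.* A stage has $O(1/\kappa)$ non-idle events. Together with (11), this shows that $[\widehat Q_{0:K}]$ is bounded in $K$. By (2),
$$c=\frac{\sigma b}{m}\liminf_{K\to\infty}\frac1K\sum_eS_e(K).\tag{12}$$

Call an event *exceptional* if it belongs to a repair or to a stage with $Z_s=R$. At every other event all ready edges serve, so the next arrivals are all stored. If $\xi(K)$ counts exceptional events before $K$, then
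$$S_e(K)\ge\sum_{k=1}^Kg_{e,k}-1-\xi(K).$$

Take $N=\lceil e^{\gamma_0/\kappa}\rceil$. The conditional mean number of exceptional events is $O(\kappa^{-1}e^{-\gamma_0/\kappa})$ in an $M$-stage and $O(\kappa^{-1})$ in an $R$-stage. The second moments are bounded over stages, and each stage lasts at least one event. The strong law for martingale differences gives
$$\limsup_{K\to\infty}\xi(K)/K=O(\kappa^{-1}e^{-\gamma_0/\kappa})\quad\text{almost surely}.$$
Substituting in (12) proves the lower bound with $\gamma=\gamma_0/2$. The upper bound is (3). ∎

### E. Proof of Proposition 3

Put $a=e^{-\kappa}$, so $a^2\ge1/3$. The scheduler propagates an auxiliary vector $z\in\mathbb R^3$ through the event matrices. Call $z$ *centered* if $z_3$ lies between $z_1$ and $z_2$. Its *spread* $\max_iz_i-\min_iz_i$ never increases and is comparable to $\|U^{\mathsf T}z\|$. Below we may apply a common affine change to the entries and interchange nodes 1 and 2.

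A vector that is not centered can be written $(0,y,1)$ with $0\le y<1$. Serve $3\to2$ once, and then serve $1\to3$ a fixed number $r$ of times, where $a^r\le1-a$. This centers the vector.

For a centered vector, the *working rule* serves every ready edge. It uses $3\to1$ and $3\to2$, and directs edge $\{1,2\}$ toward the endpoint farther from $z_3$. These events are acyclic.

Write $z=(-u,v,0)$ with $0\le u\le v$. If edge $\{1,2\}$ is not ready, each of $u,v$ is multiplied by $a$ or $1$. If it is ready, then $0\le u^+\le u$ and
$$v^+=av-(1-a)u\qquad\text{or}\qquad v^+=a^2v-\tfrac12(1-a^2)u.$$
Both values are nonnegative because $a^2\ge1/3$. In the first case, $u+v^+=a(u+v)$. In the second, $u+v^+\le a(u+v)$, because $(1-a)u\le2av$. Thus $z$ stays centered, and each service on $\{1,2\}$ multiplies its spread by at most $a$.

The policy proceeds in episodes $j=1,2,\dots$. At the start $K_j$ of episode $j$, it sets $z=U\zeta$, where $\zeta$ is a leading left singular vector of $\widehat Q_{0:K_j}$. It centers $z$, waiting for resources as needed, and then applies the working rule for $j$ events.

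Geometric tail bounds, Hoeffding's inequality, and the Borel–Cantelli lemma show that, almost surely, centering takes $o(j)$ events and edge $e$ serves $(p_e+o(1))j$ times under the working rule. Hence $K_j\sim j^2/2$.

Put $\bar p=p(E)/2\le p_{12}$ and $b_j=\|\widehat Q_{0:K_j}\|$. By (2), the smaller singular value of $\widehat Q_{0:K_j}$ is at most $a^{(\bar p+o(1))j^2/2}$. Applying the episode product to the two terms of the singular value decomposition gives a constant $C_0$ with
$$b_{j+1}\le C_0\Big(a^{(p_{12}+o(1))j}\,b_j+a^{(\bar p+o(1))j^2/2}\Big).$$
Fix $0<\theta<\bar p$. For large $j$, the right side is at most
$$\tfrac12a^{\theta(j+1/2)}b_j+\tfrac12a^{\theta(j+1)^2/2}.$$
Induction gives $b_j=O(a^{\theta j^2/2})$. Within an episode, the norm grows by a factor of at most $\sqrt3$. Therefore $c\ge\sigma b\,\theta$. Letting $\theta\uparrow\bar p$ and using (3) completes the proof. ∎

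## References

[1] R. Niu, X. Wu, G. Chen, and M. A. van Wyk, "Synchronization over resource-causal temporal networks with consumable entanglement links," arXiv:2610.23065, 2026.

[2] T. Nishikawa and A. E. Motter, "Synchronization is optimal in nondiagonalizable networks," *Phys. Rev. E*, vol. 73, 065106, 2006.

[3] Y. Zhang and S. H. Strogatz, "Designing temporal networks that synchronize under resource constraints," *Nat. Commun.*, vol. 12, 3273, 2021.

[4] Z. Costello and M. Egerstedt, "From global linear computations to local interaction rules," arXiv:1311.5959, 2013.

[5] J. M. Hendrickx, G. Shi, and K. H. Johansson, "Finite-time consensus using stochastic matrices with positive diagonals," *IEEE Trans. Autom. Control*, vol. 60, 2015.

[6] L. Arnold, H. Crauel, and V. Wihstutz, "Stabilization of linear systems by noise," *SIAM J. Control Optim.*, vol. 21, 1983.

[7] J. Bochi and I. D. Morris, "Continuity properties of the lower spectral radius," *Proc. London Math. Soc.*, vol. 110, 2015. Theorem numbering follows arXiv:1309.0319.

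[8] S. Karlin and J. McGregor, "Coincidence probabilities," *Pacific J. Math.*, vol. 9, 1959.

[9] B. Schwarz, "Totally positive differential systems," *Pacific J. Math.*, vol. 32, 1970.

[10] T. Ben-Avraham, G. Sharon, Y. Zarai, and M. Margaliot, "Dynamical systems with a cyclic sign variation diminishing property," arXiv:1807.02779, 2018.

[11] D. W. Matula and L. L. Beck, "Smallest-last ordering and clustering and graph coloring algorithms," *J. ACM*, vol. 30, 1983.

[12] A. J. Krener, "A generalization of Chow's theorem and the bang-bang theorem to nonlinear control problems," *SIAM J. Control*, vol. 12, 1974.

[13] L. A. B. San Martin and P. A. Tonelli, "Semigroup actions on homogeneous spaces," *Semigroup Forum*, vol. 50, 1995.

[14] J. McLaughlin, "Some groups generated by transvections," *Arch. Math.*, vol. 18, 1967.
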